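# Exact Resonance Structure of Quasi-periodic Oscillations around Rotating Ellis Wormholes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the parametric and forced resonances of the circular orbits around symmetric rotating Ellis wormholes, for every spin and every resonance order. We prove that the co-rotating orbits are stable down to the throat, and that their epicyclic frequencies obey the sharp bound $\omega_\eta^2/\omega_\theta^2<(16-\pi^2)/(\pi^2-8)$. Each admissible ratio $m:n\neq1$ has a single critical spin. Ratios above one occur on exactly one co-rotating orbit below the critical spin, and ratios below one on exactly two orbits above it. The counter-rotating orbits have a unique light ring and a unique ISCO, and realize each ratio below one exactly once. We also derive the ordering of the orbital and epicyclic frequencies and bound the number of Keplerian resonances.

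## I. Introduction

The high-frequency quasi-periodic oscillations (QPOs) of accreting compact objects originate within a few gravitational radii, and therefore probe the strong gravitational field. Their peaks often appear in small integer ratios. The resonance models [1] attribute this to a non-linear coupling on orbits where the orbital frequency $\omega_0$, the radial epicyclic frequency $\omega_\eta$ and the vertical epicyclic frequency $\omega_\theta$ are commensurate. The resonances which a spacetime admits can thus distinguish it from a Kerr black hole.

Wormholes are a natural test case. The static solutions of Ellis and Bronnikov [2] were set into rotation perturbatively [3] and numerically [4]. Volkov related the rotating solutions to vacuum ring wormholes, and noted in 2026 that their analytical form was still unknown [5].

The QPOs of the symmetric family were studied by Deligianni, Kleihaus, Kunz, Nedkova and Yazadjiev [6], following an analysis of Teo wormholes [7]. Using numerical and slowly rotating solutions, they found stable co-rotating orbits, three frequency orderings and the bound $\omega_\eta:\omega_\theta\le1.811$. They also located the resonances with $m,n\le3$. Their triple resonances were recently reproduced, again numerically [8].

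In this work we derive the resonance structure from the field equations, for all spins and all orders. The frequency ratios turn out to be analytic functions of the complex radius, and their behavior along the disk is controlled by one elementary function on the imaginary axis.

Two ingredients have antecedents. First, the conditions at the throat are Neumann conditions for the co-rotating Ernst potential. Lenells and Pei [9] solved that boundary value problem in theta functions for $2\Omega\rho_0<1$, where $\Omega$ and $\rho_0$ are the angular velocity and the radius of the disk. We therefore claim no priority for the metric itself, but we give a direct derivation of its equatorial part which applies at any spin. Second, Pick functions and variation diminishing kernels are classical tools [10], combined for example in the theory of bell-shaped functions and sequences [11].

Section II presents the equatorial geometry, and Section III the circular orbits. In Section IV we analyze the epicyclic frequencies, and in Section V we classify the resonances. We conclude in Section VI. The longer derivations are given in the Appendix.

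## II. Rotating Ellis Wormholes

The wormholes solve $R_{\mu\nu}=-2\partial_\mu\psi\partial_\nu\psi$ with $\psi=D\arctan x+\text{const}$, $x=\eta/\eta_0$, and

$$ds^2=-e^fdt^2+e^{-f}\left[e^\nu(d\eta^2+h\,d\theta^2)+h\sin^2\theta\,(d\phi-\omega\,dt)^2\right],\qquad h=\eta^2+\eta_0^2. \tag{1}$$

By a *symmetric rotating wormhole* we mean a smooth, equatorially symmetric solution with the following properties.

- $f$ and $\nu$ are even in $\eta$, and $\omega-\omega_{th}$ is odd, where $\omega_{th}>0$ is a constant.
- For $\eta\to\infty$ we have $\nu\to0$, $f=-2M/\eta+O(\eta^{-2})$ and $\omega=2J/\eta^3+O(\eta^{-4})$. The last two expansions may be differentiated twice.

This is the class constructed in [4]. Our results hold for every such solution, and we do not address existence. We choose units with $2\omega_{th}=1$, and count orbits in the region $\eta\ge0$.

In the Weyl coordinates $\rho=\sqrt h\sin\theta$, $z=\eta\cos\theta$, the meridional metric is $e^{2\lambda}(d\rho^2+dz^2)$. The $(t,\phi)$ block $g$ satisfies $\det g=-\rho^2$ and the vacuum equation $\nabla(\rho g^{-1}\nabla g)=0$, where $\nabla=(\partial_\rho,\partial_z)$ [12]. The Killing vectors $\xi_+=\partial_t$ and $\xi_-=\partial_t+\partial_\phi$ are static at the two asymptotic ends. We set

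$$A=-g(\xi_+,\xi_+),\qquad B=-g(\xi_-,\xi_-),\qquad C=-g(\xi_+,\xi_-). \tag{2}$$

A prime denotes $d/d\rho$, and $\mathcal D=\rho\,d/d\rho$.

In Appendix A we prove that there is an $\alpha\in(0,\pi)$ with $\eta_0=\sin\alpha$, such that $A=B=\cos\alpha$ at the equator of the throat, and on the whole equatorial plane

$$C=1,\qquad AB=1-\rho^2,\qquad BA'=-\rho(1-w),\qquad AB'=-\rho(1+w), \tag{3}$$

$$w=\frac2\pi\left(\arctan x+\frac\kappa x\right),\qquad \kappa=\alpha\cot\alpha,\qquad \rho=\sin\alpha\sqrt{1+x^2}. \tag{4}$$

Since $g_{\phi\phi}=2C-A-B$, the throat velocity $v_e=\omega_{th}\sqrt{g_{\phi\phi}}$ and the mass are

$$v_e=\sin(\alpha/2),\qquad M=(\sin\alpha-\alpha\cos\alpha)/\pi. \tag{5}$$

Thus $\alpha$ measures the spin. We abbreviate $b=\cos\alpha$, $\sigma=2\alpha/\pi$, $\beta=\operatorname{arccot}x$ and $c=\cos\beta$.

The identity $\beta/\sin\beta=\int_0^\infty dt/(\cosh t+c)$ gives

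$$\Delta(c):=\frac{\beta\cot\beta-\kappa}{c-b}=\int_0^\infty\frac{\cosh t\,dt}{(\cosh t+b)(\cosh t+c)}. \tag{6}$$

We have $1\mp w=\frac2\pi\tan\beta\,(c\mp b)\Delta(\pm c)$ and $\rho^2-1=(c^2-b^2)/\sin^2\beta$. Hence we can define

$$\delta=\sqrt{\frac{1-w^2}{\rho^2-1}}=\frac{2\sin^2\beta}{\pi c}\sqrt{\Delta(c)\Delta(-c)}>0,\qquad 
Z=\frac w\delta=\frac{(c+b)\Delta(-c)-(c-b)\Delta(c)}{2\sin\beta\sqrt{\Delta(c)\Delta(-c)}}. \tag{7}$$

By (3), $A'B'=-\rho^2\delta^2$. Since $A'>0$ at infinity, $A'>0>B'$ everywhere.

On the plane, the remaining Einstein equation reads

$$\mathcal D(2\lambda)=-1+\tfrac14\rho^2\operatorname{tr}(g^{-1}g')^2-2\rho^2\psi'^2=-\tfrac12\rho^2\delta^2-2D^2/x^2. \tag{8}$$

Here $e^{2\lambda}=e^{\nu-f}/c^2$, and $\rho^2\delta^2\simeq\sigma^2/x^2$ near the throat. Regularity therefore requires $D^2=1-\sigma^2/4$, and

$$\nu-f=\tfrac12\int_\rho^\infty\rho\,\delta^2\,d\rho+\tfrac12\sigma^2\ln c. \tag{9}$$

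## III. Analysis of the circular orbits

A circular geodesic with velocity $u$ satisfies $g'(u,u)=0$. With $\Lambda=\sqrt{-B'/A'}$, Eq. (3) gives

$$u=\frac{\sqrt{-B'}\,\xi_+\pm\sqrt{A'}\,\xi_-}{\sqrt{2\rho\delta\,(Z\pm1)}},\qquad \omega_{0\pm}=\frac1{1\pm\Lambda}, \tag{10}$$

$$\mathcal D\ln\Lambda=\frac{\mathcal Dw}{1-w^2}+\frac{\rho^2w}{\rho^2-1}=\delta\,\mathcal DZ. \tag{11}$$

The orbit is timelike exactly when $Z\pm1>0$. At the throat $\Lambda=1$ and $Z=b$.

To control $Z$ we continue it to $\operatorname{Re}\rho>0$. There $\sin\beta=\sin\alpha/\rho$ has positive real part, so $c^2\notin[1,\infty)$. By (6), $\Delta(\pm c)$ is then holomorphic and has no zeros. Since $Z$ is even in $c$, it is holomorphic in the whole half-plane. At infinity

$$Z=\frac{\rho^{3/2}}{2\sqrt M}\left(1-\frac{3M}{2\rho}+O(\rho^{-2})\right). \tag{12}$$

On the boundary $\rho=i/s$, $s>0$, we define

$$\sinh\tau=s\sin\alpha,\qquad k=\frac{\tau-\kappa\tanh\tau}\pi,\qquad y=\frac k{\sqrt{1+k^2}},\qquad p=\frac s{\sqrt{1+s^2}}. \tag{13}$$

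Since $\kappa<1$, both $y$ and $p$ increase from 0 to 1. On the boundary $w=1+2ik$ and $Z^2=w^2/[p^2(w^2-1)]$. With the branch fixed by (12),

$$Z=\frac{-(1+y)^{3/2}+i(1-y)^{3/2}}{2p\sqrt{2y}}. \tag{14}$$

For $\rho\to0$ we have $|w|\to\infty$, so $Z^2\to1$, and (14) selects $Z\to-1$.

Thus $\operatorname{Im}Z\ge0$ on the boundary of the first quadrant, and $Z$ grows more slowly than $\rho^2$. The Phragmén–Lindelöf principle gives $\operatorname{Im}Z>0$ inside the quadrant. Consequently $Z'>0$ on the positive axis, where $Z$ rises from $-1$ to $\infty$. In particular $\Lambda>1$ outside the throat, so the lower sign in (10) describes counter-rotation. We obtain:

**(i)** *Co-rotating timelike circular orbits exist at every radius. Counter-rotating ones exist exactly outside a unique light ring $\rho_{ph}>\eta_0$, given by $Z=1$.*

At the throat $u\propto\xi_++\xi_-$, and the specific energy is $E=\cos(\alpha/2)$. This proves the relation $E^2=1-v_e^2$ observed in [6].

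## IV. Epicyclic frequencies

The epicyclic frequencies with respect to proper time are $\Omega_i^2=\frac12e^{-2\lambda}(\partial_i^2g^{ab})u_au_b$, with $i=\rho,z$. We define

$$Q_\pm=\frac{\mathcal DZ}{Z\pm1}.$$

The Cayley–Hamilton theorem gives $(g'g^{-1}g')(u,u)=\det(g^{-1}g')=\delta^2$. Eqs. (10) and (11) give $g''(u,u)=\delta^2Q_\pm$. On the plane the field equation is $g_{zz}=g'g^{-1}g'-g''-g'/\rho$. Therefore

$$\Omega_\rho^2=\tfrac12e^{-2\lambda}\delta^2(2-Q_\pm),\qquad \Omega_z^2=\tfrac12e^{-2\lambda}\delta^2(Q_\pm-1).$$

The sum of these expressions is an instance of the known sum rules for epicyclic frequencies [13]. An orbit is stable when $1<Q_\pm<2$, and

$$r^2:=\frac{\omega_\eta^2}{\omega_\theta^2}=\frac{2-Q_\pm}{Q_\pm-1} \tag{15}$$

is an elementary function of $x$ and $\alpha$. Dividing by $(u^\phi)^2$ and setting $\mathcal F=e^{-2\lambda}\delta^2\Lambda$, we also find

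$$\mathcal V_\pm:=\frac{\omega_\theta^2}{\omega_{0\pm}^2}=\mathcal F(\mathcal DZ-Z\mp1),\qquad 
\mathcal W_\pm:=\frac{\omega_\eta^2}{\omega_{0\pm}^2}=\mathcal F(2Z\pm2-\mathcal DZ). \tag{16}$$

We next represent $Q_\pm$ by boundary values. The functions $\arg(Z+1)$ and $\arg(Z-1)-\arg(\rho^2-\rho_{ph}^2)$ are bounded and harmonic in the first quadrant, and vanish on the real axis. We apply Poisson's formula in the strip $0<\arg\rho<\pi/2$, and take the normal derivative at $\arg\rho=0$. The Cauchy–Riemann equations then give

$$Q_+=\langle\Phi_+\rangle,\qquad Q_-=\frac{2\rho^2}{\rho^2-\rho_{ph}^2}-2+\langle\Phi_-\rangle,\qquad 
\langle F\rangle:=\frac1\pi\int_0^\infty\frac{F(s)}{\cosh^2(\ln\rho s)}\frac{ds}s. \tag{17}$$

Here $\langle1\rangle=2/\pi$, and the phases $\Phi_\pm=\arg(Z\pm1)\in(0,\pi)$ follow from (14):

$$\cot\Phi_\pm=\frac{\pm2p\sqrt{2y}-(1+y)^{3/2}}{(1-y)^{3/2}}. \tag{18}$$

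**Counter-rotating orbits.** By (18), $\Phi_-$ increases with $s$, so $\langle\Phi_-\rangle$ decreases with $\rho$. Hence $Q_-$ decreases strictly from $\infty$ at the light ring to $3/2$ at infinity.

**(ii)** *All counter-rotating orbits are vertically stable. They are radially stable exactly outside a unique ISCO, where $Q_-=2$. From there $r$ increases strictly from 0 to 1.*

**Co-rotating orbits.** Since $\Phi_+<\pi$, we have $Q_+<2$. In Appendix B we prove that $\Phi_+$ rises strictly from $3\pi/4$ to a single maximum, and then falls strictly to zero. This shape is inherited by $Q_+$, because of the following property.

**(S)** Let $F\not\equiv0$ satisfy $F\ge0$ for $s<s_*$ and $F\le0$ for $s>s_*$. Then $\cosh^2(\ln\rho s_*)\langle F\rangle$ has positive $\rho$-derivative.

Indeed, $\cosh^2(\ln\rho s_*)/\cosh^2(\ln\rho s)$ increases with $\rho$ for $s<s_*$ and decreases for $s>s_*$. We apply (S) to $\mathcal DQ_+=-\langle s\,\partial_s\Phi_+\rangle$. It follows that $Q_+$ has at most one critical point on $(0,\infty)$, which is a non-degenerate maximum.

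At the throat, $Z^2=(1-\rho^2)/(1-w^{-2})=b^2+x^2\sin^2\alpha\,(\sigma^{-2}-1)+O(x^4)$. The throat value of $Q_+$ is therefore

$$Q_0(\alpha)=\frac{1-\cos\alpha}{\cos\alpha}\left(\frac{\pi^2}{4\alpha^2}-1\right), \tag{19}$$

extended by continuity to $\alpha=\pi/2$. The product formulas for the sine and the cosine give

$$\ln Q_0=\ln\frac{\pi^2}8+\sum_{l\ge1}\frac{\sigma^{2l}}l\sum_{j\ge1}\left[\frac1{(4j-1)^{2l}}+\frac1{(4j+1)^{2l}}-\frac2{(4j)^{2l}}\right].$$

Each bracket is positive by convexity. Hence $Q_0'(\alpha)>0$, and $Q_0$ increases from $\pi^2/8$ to $3/2$.

At large radius, (12) gives $Q_+=\frac32+\frac{3M}{2\rho}+O(\rho^{-3/2})$. So $Q_+$ starts below $3/2$ at the throat, and approaches $3/2$ from above at infinity. Its maximum $Q_{\max}\in(3/2,2)$ therefore exists and lies outside the throat. In Appendix C we prove that $Q_{\max}$ increases strictly from $3/2$ to 2 with $\alpha$. Using (15), we obtain our main result.

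**(iii)** *All co-rotating orbits are radially and vertically stable. Going outward, $r$ decreases strictly from its throat value $r_0>1$ to a single minimum $r_{\min}<1$, and then increases strictly to 1. As $v_e$ runs from 0 to 1, $r_{\min}$ decreases strictly from 1 to 0, and $r_0$ decreases strictly from*

$$r_*=\sqrt{\frac{16-\pi^2}{\pi^2-8}}=1.8108\ldots \tag{20}$$

*to 1. In particular $r<r_*$ on every orbit, and this bound is sharp.*

The Keplerian ratios (16) are analyzed in Appendix D, with the following outcome.

**(iv)** *For co-rotating orbits, $\omega_\theta/\omega_{0+}$ increases strictly to 1 from its throat value $\sqrt{\mathcal V_0}$, where*

$$\mathcal V_0=\frac{\sigma^2}2\cot^2\frac\alpha2\,(Q_0-1)\,e^{-\nu_e},\qquad \nu_e=\int_0^\alpha\frac{(1-\cos t)^2-4t^2/\pi^2}{\sin2t}\,dt. \tag{21}$$

*The ratio $\omega_\eta/\omega_{0+}$ has at most two critical points, and exceeds 1 on at most one interval of radii. For stable counter-rotating orbits, $\omega_\theta>|\omega_{0-}|>\omega_\eta$. On these orbits $\omega_\eta/|\omega_{0-}|$ increases strictly from 0 to 1, and $\omega_\theta/|\omega_{0-}|$ has at most one critical point.*

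Hence the orderings found in [6] are the only possible ones. For every spin, the Kerr ordering $\omega_{0+}>\omega_\theta>\omega_\eta$ holds exactly outside one radius, and $\omega_\eta>\omega_\theta$ holds inside it.

## V. Analysis of Quasi-periodic Oscillations

Forced resonances require $r=m/n$, and parametric resonances require $r=2/n$ [1,6]. Statements (ii) and (iii) determine the number of stable resonant orbits for every ratio, as listed in Table I.

| $r=\omega_\eta:\omega_\theta$ | Co-rotating orbits | Counter-rotating orbits |
|---|---|---|
| $r\ge r_*$ | none | none |
| $1<r<r_*$ | one for $v_e\le v(r)$, none above | none |
| $r=1$ | one for every spin | none |
| $0<r<1$ | none for $v_e<v(r)$, one at $v_e=v(r)$, two above | one for every spin |

*Table I. Number of stable resonant orbits in the region $\eta\ge0$.*

The critical velocity $v(r)=\sin(\alpha/2)$ is given by the unique solution of

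$$Q_0(\alpha)=\frac{r^2+2}{r^2+1}\quad(1<r<r_*),\qquad\qquad Q_{\max}(\alpha)=\frac{r^2+2}{r^2+1}\quad(0<r<1). \tag{22}$$

It decreases strictly with $r$ on both intervals.

The parametric resonance $n=1$ is thus absent for every spin. The resonance $n=2$, which Kerr black holes do not possess, is present for every spin on exactly one orbit. Each resonance with $n\ge3$ appears on a pair of co-rotating orbits, and the critical spin grows with $n$. The forced resonance $\omega_\eta:\omega_\theta=3:2$ exists exactly when $Q_0\le17/13$, which by (19) means $v_e\lesssim0.853$.

For the Keplerian resonances, statement (iv) gives the following.

- A ratio $\omega_\theta:\omega_{0+}=m:n$ occurs exactly when $\mathcal V_0\le m^2/n^2<1$, and then on one orbit.
- Each ratio $\omega_\eta:|\omega_{0-}|<1$ occurs on exactly one orbit, for every spin.
- A ratio $\omega_\theta:|\omega_{0-}|$ must exceed 1, and occurs on at most two orbits.
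- A ratio $\omega_\eta:\omega_{0+}$ must be smaller than $r_*$, and occurs on at most three orbits.

## VI. Conclusions

We have obtained the complete parametric and forced resonance structure of the symmetric rotating Ellis wormholes. The stability properties and frequency orderings seen numerically in [6] follow from the field equations, and the number 1.811 is the sharp constant (20). Beyond this, we have counted the resonant orbits at every order, and shown that each ratio has at most one critical spin.

Statements (i)–(iii) do not involve the conformal factor $e^{2\lambda}$. Away from the ring, they therefore hold also for the spinning vacuum ring wormholes of [5], which have the same $(t,\phi)$ metric.

For the last two Keplerian families in Section V we have only bounded the number of orbits. The numerical bounds $\omega_{0+}/\omega_\eta\ge0.88$ and $|\omega_{0-}|/\omega_\theta>2/3$ of [6] are not proved here. The non-symmetric wormholes also remain to be treated.

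## VII. Appendix

### A. The equatorial metric

We equip $\mathbb R^3$ with the scalar product $\mathbf a\cdot\mathbf a=a_3^2-a_1a_2$. Then $\mathbf n=(A,B,C)/\rho$ is a unit vector. The field equation states that each of its components solves

$$\nabla(\rho\nabla F)+\rho\,(\nabla\mathbf n\cdot\nabla\mathbf n)F=0. \tag{A1}$$

With $\mathbf e=(0,0,1)$, we can therefore define a vector $\mathbf Y$ of twist potentials by

$$\mathbf Y_\rho=\rho(n_3\mathbf n_z-n_{3,z}\mathbf n),\qquad \mathbf Y_z=\mathbf e-\rho(n_3\mathbf n_\rho-n_{3,\rho}\mathbf n). \tag{A2}$$

We normalize $\mathbf Y=0$ on the equatorial plane, along which it is constant. Writing $*dF=F_z\,d\rho-F_\rho\,dz$, we have

$$Y_3=z,\qquad \rho\,dY_1=C{*dA}-A{*dC},\qquad \rho\,dY_2=C{*dB}-B{*dC}.$$

Since $*$ is conformally invariant, $\mathbf Y$ is smooth in $(\eta,\theta)$. The reflection $\eta\to-\eta$ exchanges $A\leftrightarrow B$ and $Y_1\leftrightarrow-Y_2$.

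**Step 1: $S=\mathbf Y\cdot\mathbf n$ vanishes.** From (A2),

$$S_\rho=\mathbf Y\cdot\mathbf n_\rho-\rho n_{3,z},\qquad S_z=\mathbf Y\cdot\mathbf n_z+C_\rho. \tag{A3}$$

One more differentiation shows that $S$ solves (A1). So does the positive function $G/\rho=2n_3-n_1-n_2$, where $G=g_{\phi\phi}=\rho^2e^{-f}$. The quotient $\Sigma=\rho S/G$ thus satisfies

$$\nabla(\rho^3e^{-2f}\nabla\Sigma)=0.$$

This is a regular elliptic equation for an axisymmetric function in five dimensions.

We now use $A=C-G\omega$, $B=C-G(1-\omega)$ and $C=e^f+G\omega(1-\omega)$. With $U=z-\frac12(Y_1+Y_2)$, we find

$$\Sigma=\frac{CU}G+\frac{(1-\omega)Y_1+\omega Y_2}2,\qquad dU=(1-Ce^{-f})\,dz-\frac\rho2e^{-f}\,{*}(C\,df+dC).$$

The form $dU$ vanishes along the throat, where $z=0$ and $f$, $C$ are even in $\eta$. It is $O(\rho)$ near the axis. Hence $U=0$ on the throat and on the axis. It follows that $\Sigma$ is bounded near the axis, and therefore regular there, and that $\Sigma=0$ on the throat.

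At large $\eta$ we have $|dU|=O(\rho\eta^{-2})$, and $\rho\,dY_1=G\omega{*dA}-A{*d}(G\omega)=O(\rho\eta^{-3})$. Therefore $U=O(\rho^2\eta^{-2})$, $Y_1=O(\eta^{-2})$ and $Y_2=O(\eta)$, so $\Sigma\to0$. The maximum principle gives $S\equiv0$.

On the equatorial plane, (A3) now implies $C'=0$. Thus $C=1$ and $AB=1-\rho^2$ there.

**Step 2: a harmonic function.** Let $\mathbf L=\mathbf Y+i\rho(\mathbf e-n_3\mathbf n)$, and let square brackets denote the determinant. We define real functions $W$ and $V$ by

$$W+iV=[\mathbf L,\mathbf n,\mathbf n_z-i\mathbf n_\rho],\qquad\text{so that}\qquad W=[\mathbf Y,\mathbf n,\mathbf n_z]+\rho[\mathbf e,\mathbf n,\mathbf n_\rho].$$

We apply $\partial_z+i\partial_\rho$ to this determinant.

- The derivative of $\mathbf L$ is parallel to $\mathbf n$ by (A2), and does not contribute.
- The derivative of the middle column does not contribute either, since by Step 1 all three columns are then orthogonal to $\mathbf n$.
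- By (A1), the derivative of the last column equals $-\mathbf n_\rho/\rho$ up to a multiple of $\mathbf n$.

Hence

$$\rho W_z=(\rho V)_\rho-\rho[\mathbf e,\mathbf n,\mathbf n_z],\qquad \rho W_\rho=-(\rho V)_z-\rho[\mathbf e,\mathbf n,\mathbf n_\rho].$$

Using (A1) again, we get $\nabla(\rho\nabla W)=0$.

The function $W$ is odd in $\eta$. It is bounded near the axis, because $(A,B,C)=C(1,1,1)+O(\rho^2)$. At infinity $\mathbf n\wedge\mathbf n_z=O(\eta^{-2})$ and $\mathbf Y=O(\eta)$, while $\rho[\mathbf e,\mathbf n,\mathbf n_\rho]=(AB_\rho-BA_\rho)/\rho\to-2$. So $W\to-2$.

Near the equator of the throat we use the regular coordinate $\zeta=\operatorname{arsinh}x+i(\theta-\pi/2)$, for which $z+i\rho=i\eta_0\cosh\zeta$. Then $W+iV$ is a smooth function divided by $\sinh\zeta$. Being odd in $\eta$, $W$ equals $\text{const}\cdot\operatorname{Re}\zeta^{-1}+O(1)$.

The harmonic function $x/(x^2+\cos^2\theta)$ has the same singularity. After subtracting a multiple of it from $W$, we are left with a bounded harmonic function which vanishes on the throat and tends to $-2$. Such a function is unique, so for some constant $\kappa$

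$$w:=-\frac W2=\frac2\pi\left(\arctan x+\frac{\kappa x}{x^2+\cos^2\theta}\right).$$

On the plane $\mathbf Y=0$, and therefore $AB'-BA'=-2\rho w$. Together with $(AB)'=-2\rho$, this gives (3).

**Step 3: the constant $\kappa$.** At the equator of the throat $A=B$, so $A^2=1-\eta_0^2$. This defines $\alpha$. For $\rho>1$ we have $A>0>B$, and for $\rho<1$ both functions have the sign of $\cos\alpha$.

- If $\alpha<\pi/2$, then $B=0$ at $\rho=1$. By (3), $w=1$ at $x=\cot\alpha$.
- If $\alpha>\pi/2$, then $A=0$ at $\rho=1$. By (3), $w=-1$ at $x=-\cot\alpha$.
- If $\alpha=\pi/2$, then $A,B=O(x)$ and $A',B'=O(1/x)$. So $w$ is bounded, and $\kappa=0$.

In all cases $\kappa=\alpha\cot\alpha$.

### B. The phase $\Phi_+$

We regard $p$ as a function of $y$, and set

$$T=\tanh\tau\le p,\qquad X=\cosh^2\tau,\qquad P=\tau\coth\tau,\qquad p_*=\sqrt{y(1+y)/2}.$$

We will use

$$1+2y>3p_*,\qquad 1+T^2/3\le P\le X^{1/3}\le1+(X-1)/3,$$

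where $P\le X^{1/3}$ is Lazarević's inequality $(\sinh\tau/\tau)^3\ge\cosh\tau$ [14].

Let $q=(X-1)/(X-\kappa)$ and $\mathcal L=(P-\kappa)/(X-\kappa)$, so that $1-q\le\mathcal L\le1$. From $\pi k=T(P-\kappa)$ and $\pi\,dk/ds=\sin\alpha\,(X-\kappa)X^{-3/2}$ we compute

$$\mathcal K:=\frac{d\ln s}{d\ln k}=X\mathcal L,\qquad \mathcal M:=\frac{d\ln p}{d\ln y}=\mathcal K\frac{1-p^2}{1-y^2},\qquad \mathcal N:=-\frac{d\ln(dp/dy)}{d\ln k}=2\mathcal Kq+3\mathcal Lb^2p^2-3y^2.$$

By (18), $d\cot\Phi_+/dy=\sqrt{2/y}\,(1-y)^{-5/2}H$, with

$$H=p\,[1+2y+2\mathcal M(1-y)]-3p_*. \tag{B1}$$

For small $s$ we have $H<0$ and $\Phi_+\to3\pi/4$. For large $s$, $1-p$ decays exponentially in $\tau$, while $1-y\sim1/(2k^2)$. So $\cot\Phi_+\to+\infty$ and $\Phi_+\to0$. It remains to show that $dH/dy>0$ at every zero of $H$.

At such a zero, differentiation of (B1) gives

$$\frac{y(1+y)}p\frac{dH}{dy}=2\mathcal M(1-\mathcal N)-\frac12.$$

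We must therefore prove

$$\mathcal N+\frac1{4\mathcal M}<1\qquad\text{whenever }H=0. \tag{B2}$$

**Location of the zeros for $\kappa\ge-1$.** Put $j=1$ for $\kappa\ge0$, and $j=2$ for $-1\le\kappa<0$. Then

$$p\mathcal K\ge T\mathcal K=\frac{\pi k}{1-\kappa/X}\ge\frac{\pi k}j. \tag{B3}$$

Let $\epsilon^2=2y/(1+y)$, so that $p_*=(1+y)\epsilon/2$. Since $(1+y)^3(1-y)\le27/16$, we have $2\pi k/(1+y)^2>\frac{12}5\epsilon^2$. Hence

$$\frac H{1+y}>p\left(1+\frac{\epsilon^2}2\right)+\frac{12}{5j}\epsilon^2(1-p^2)-\frac32\epsilon.$$

The right side is concave in $p$. At $p=1$ it equals $\frac12(1-\epsilon)(2-\epsilon)>0$. At $p=j/4$ it equals $\frac14-\frac32\epsilon+\frac{19}8\epsilon^2$ for $j=1$, and $\frac12-\frac32\epsilon+\frac{23}{20}\epsilon^2$ for $j=2$. Both quadratics have negative discriminant. Thus $H=0$ implies $p<j/4$.

**The case $\kappa\ge0$.** Here $s^2<1/15$ at a zero. From $1-\kappa\ge\alpha^2/3\ge\frac13\sin^2\alpha$ we get

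$$q\le\frac{3s^2}{1+3s^2}<\frac16,\qquad \mathcal K\le X\le1+s^2<\frac{16}{15}.$$

Therefore $\mathcal N<\frac{16}{45}+\frac3{16}<0.55$, and $\mathcal M\ge(1-q)(1-p^2)>\frac{25}{32}$. This proves (B2).

**The case $\kappa<0$.** Put $\gamma=\pi-\alpha$ and $t=\cot\gamma>0$, so that $-\kappa=\alpha t$. Since $\gamma t\le1$, we have $k\ge T(1+\alpha t)/\pi\ge tT$. Moreover,

$$b^2p^2=\frac{t^2T^2}{1+t^2T^2}\le y^2,\qquad \mathcal M=\mathcal L\,\frac{1+k^2}{1+t^2T^2}\ge1-q. \tag{B4}$$

In particular $\mathcal N\le2\mathcal Kq$. So (B2) follows once we show that $\mathcal K<4/3$ and $q<1/4$ at a zero.

For $\kappa\ge-1$ we know that $T\le p<1/2$. Thus $q\le T^2<1/4$ and $\mathcal K\le X<4/3$.

For $\kappa<-1$ we first prove $\mathcal M\le1$. By (B4), this is equivalent to

$$\frac{(P+\alpha t)^3}{\pi^2}\le\frac{X-P}{T^2}+t^2(X+\alpha t).$$

We write $P+\alpha t=\gamma(P/\gamma)+\alpha t$, with $\gamma+\alpha=\pi$. By convexity of the cube, the left side is at most $P^3/\gamma^2+\alpha t^3$. The claim now follows from $P^3\le X$, from $\gamma^{-2}\le\frac23+t^2$, and from $(X-P)/T^2\ge\frac23X$.

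At a zero of (B1), $\mathcal M\le1$ implies $p\ge p_*$. The condition $H=0$ can also be written as

$$\frac{2\mathcal K}{1+y}=\frac{3p_*}{p(1+p)}-\frac{1+2y-3p_*}{1-p^2}.$$

The right side decreases with $p$, and equals $4/(2+y)$ at $p=p_*$. Hence $\mathcal K\le2(1+y)/(2+y)<4/3$. Finally,

$$\mathcal K-1=\frac{P-1-\kappa T^2}{1-\kappa/X}\ge q\left(\frac13-\kappa\right)>\frac43q,$$

so $q<1/4$. This completes the proof of (B2).

### C. Dependence on the spin

A dot denotes $s\,\partial_s$. At fixed $s$, the quantity $p$ does not depend on $\alpha$, and (13) gives

$$\partial_\alpha k=\mu\,\dot k,\qquad \mu=\frac{\alpha(1+s^2)}{1-\kappa+s^2\sin^2\alpha}.$$

As a function of $(y,p)$, $\Phi_+$ decreases with $p$. Hence

$$\partial_\alpha\Phi_+=\mu\,\dot y\,\partial_y\Phi_+>\mu\,\dot\Phi_+.$$

This derivative is bounded by a power of $\ln(2+s)$, locally uniformly in $\alpha$, so we may differentiate (17) under the integral. Since the maximum of $Q_+$ is non-degenerate, $dQ_{\max}/d\alpha$ equals $\langle\partial_\alpha\Phi_+\rangle$ at the maximum.

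**The case $\alpha\le\pi/2$.** Here $\kappa\ge b^2$, so $\mu$ is non-increasing in $s$. Let $s_*$ be the position of the maximum of $\Phi_+$. At the maximum of $Q_+$ we have $\langle\dot\Phi_+\rangle=0$. Therefore

$$\langle\partial_\alpha\Phi_+\rangle>\langle(\mu-\mu(s_*))\,\dot\Phi_+\rangle\ge0.$$

**The case $\alpha>\pi/2$.** The derivative $\partial_y\Phi_+$ at fixed $p$ has the sign of $3p_*-p(1+2y)$. This is the sign of

$$\mathcal E(y)-s^2,\qquad \mathcal E(y)=\frac{9y(1+y)}{(1-y)(2+y)}.$$

The function $\mathcal E/k^2=9+9/[y(2+y)]$ decreases with $s$, while $s^2/k^2$ increases because $\mathcal K>1$. So (S) applies to $\partial_\alpha\Phi_+$. At the throat, $\partial_\alpha Q_+=Q_0'-\cot\alpha\,\mathcal DQ_+>0$. By (S), $\partial_\alpha Q_+$ stays positive at all larger radii.

**The limits.** For $\alpha\to0$, the maximum of $\Phi_+$ lies at $p<1/4$, where $y\to0$. Then (18) gives $\max\Phi_+\to3\pi/4$, and hence $Q_{\max}\to3/2$.

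For $\alpha\to\pi$ we have $y\to p$ at each fixed $s$. The limiting phase (18) tends to $\pi$ as $s\to\infty$, so the limiting function $Q_+(\rho)$ tends to 2 as $\rho\to0$. By dominated convergence, $Q_{\max}\to2$.

### D. The Keplerian ratios

Let $\varrho=\rho^2$. The function $\mathcal F/\Lambda=e^{f-\nu}c^2\delta^2$ is holomorphic for $\operatorname{Re}\rho>0$, and positive on the real axis. By (11), $\ln\Lambda=\int_{\eta_0}^\rho\delta\,dZ$ is holomorphic for $\varrho\notin(-\infty,\eta_0^2]$. We compute the imaginary parts of (16) on the upper side of this cut.

**The part $\varrho<0$.** By (3), $\mathcal F=(1+w)\,\delta\,e^{-2\Gamma}$ with $e^{2\Gamma}=Ae^{2\lambda}$, and

$$\mathcal D(2\Gamma)=\frac{\rho^2(1-w)^2}{2(\rho^2-1)}-\frac{2D^2}{x^2}.$$

For $\rho=i/s$ this expression is real. Since $\Gamma\to0$ at infinity, $\Gamma$ is real there too. From $w=1+2ik$ and $\delta^2=p^2(w^2-1)$ we obtain

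$$\arg\mathcal F=-\tfrac32\arccos y,\qquad |(1+w)\delta|=\frac{4p\sqrt y}{1-y^2}.$$

Further, $\mathcal FZ=e^{-2\Gamma}w(1+w)$. By (11), $\mathcal F\,\mathcal DZ$ differs from $(1-p^2)\mathcal FZ$ by a real term. With $N=2ke^{-2\Gamma}/p_*>0$, we thus have $\operatorname{Im}\mathcal F=-Np(1+2y)$ and $\operatorname{Im}(\mathcal FZ)=3Np_*$. It follows that

$$\operatorname{Im}\mathcal V_\pm=Np\,[\pm(1+2y)-3pp_*],\qquad \operatorname{Im}\mathcal W_\pm=N\,[3p_*(1+p^2)\mp2p(1+2y)].$$

Since $1+2y>3p_*$, the functions $\mathcal V_+$ and $\mathcal W_-$ have positive imaginary part, and $\mathcal V_-$ has negative imaginary part.

The sign of $\operatorname{Im}\mathcal W_+$ is that of $\mathcal E(y)-4s^2(1+s^2)$. It changes at most once, provided that

$$\frac12\frac d{d\ln k}\ln\frac{s^2(1+s^2)}{\mathcal E}=\mathcal K(1+p^2)-\frac{1+2y}{2+y}>0.$$

For $\kappa\le0$ this follows from $\mathcal K\ge1$. For $\kappa>0$ we have $\mathcal K\ge1-\frac23q\ge1/(1+2p^2)$, so $\mathcal K(1+p^2)>\frac23$. This suffices for $y\le\frac14$. For $y>\frac14$, (B3) gives $\mathcal K(1+p^2)\ge2\pi k>1$.

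**The part $0<\varrho<\eta_0^2$.** Here $\delta=-i|\delta|$. Hence $\arg\mathcal F=\chi=\int_\rho^{\eta_0}|\delta|\,dZ$, which is positive and grows as $\rho$ decreases.

As $\rho\to0$ in the quadrant, $|w|\to\infty$ logarithmically and $\mathcal Dw$ stays bounded. Eqs. (8) and (11) then give $\mathcal D\ln\mathcal F\to-2D^2$. Since $\arg\mathcal F\to0$ along the imaginary axis, integration over a small quarter circle yields $\chi(0)=\pi D^2<\pi$. Thus $\operatorname{Im}\mathcal F>0$ on this part. Moreover, $\mathcal F$ is integrable in $\varrho$ at the origin, because $D^2<1$.

On this part $-1<Z<1$ and $\mathcal DZ>0$. Also, $Q_+$ increases from 0 to $Q_0\in(1,2)$, so it equals 1 at a single point $\varrho_1$. The imaginary parts therefore have the following signs.

| Function | $\varrho<0$ | $0<\varrho<\eta_0^2$ |
|---|---|---|
| $\varrho\,\mathcal V_+/(\varrho-\varrho_1)$ | $+$ | $+$ |
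| $\mathcal V_-$ | $-$ | $+$ |
| $\mathcal W_-$ | $+$ | $-$ |
| $\mathcal W_+$ | $+$, then $-$ | $+$ |

Each function $\mathcal U$ in this table tends to 1 at infinity, at a power rate. Cauchy's formula gives

$$\mathcal U(\varrho)=1-\frac1\pi\int_{-\infty}^{\eta_0^2}\frac{\operatorname{Im}\mathcal U(\ell+i0)}{\varrho-\ell}\,d\ell. \tag{D1}$$

**Values at the throat.** At fixed $\rho$, Eq. (4) gives $\partial_\alpha w=\sigma(1-\rho^2)/(x^3\sin^2\alpha)$. Inserting this into (9), we find

$$\partial_\alpha(\nu-f)=\frac{4\alpha}{\pi^2}\frac{\arctan x}x.$$

Along the throat we must add the term $\cot\alpha\,\mathcal D(\nu-f)$. At $x=0$,

$$\mathcal D(\nu-f)=-\frac12\left[\frac{\sigma^2}{b^2}+\left(\frac{8\kappa}{\pi^2}-1\right)\tan^2\alpha\right].$$

The total derivative is then $(\sin^2\alpha-\sigma^2)/\sin2\alpha$. By (7) and (9), $\nu-f\to0$ as $\alpha\to0$. Since $e^f=\cos^2(\alpha/2)$ at the equator of the throat, $\nu$ takes the value $\nu_e$ of (21) there.

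The integrand in (21) is negative, because $1-\cos t-2t/\pi$ is negative on $(0,\pi/2)$ and positive on $(\pi/2,\pi)$. So $\nu_e<0$. At the throat $\mathcal F=\sigma^2e^{-\nu_e}/[2(1-b)]$. This gives $\mathcal V_+=\mathcal V_0$, and

$$\mathcal V_-=e^{-\nu_e}\left[1+\tfrac12\sigma^2(Q_0-1)\right]>1,\qquad \mathcal W_-<0.$$

**Proof of (iv).** By (D1), $\varrho\mathcal V_+/(\varrho-\varrho_1)$ is increasing and smaller than 1. It is positive on the physical range by (iii). Multiplying by $1-\varrho_1/\varrho$, we see that $\mathcal V_+$ is also increasing and smaller than 1.

The kernel $\varrho/(\varrho-\ell)$ increases with $\varrho$ for $\ell<0$, and decreases for $\ell>0$. Hence (D1) shows that the four functions

$$\varrho(\mathcal V_--1),\qquad \varrho(1-\mathcal W_-),\qquad -\varrho^2\frac{d\mathcal V_-}{d\varrho},\qquad \varrho^2\frac{d\mathcal W_-}{d\varrho}$$

are strictly increasing. The first two are positive at the throat, so $\mathcal V_->1>\mathcal W_-$. The third shows that $\mathcal V_-$ has at most one critical point. The fourth is positive somewhere between the throat and the ISCO, since $\mathcal W_-$ rises from a negative value to zero there. It is therefore positive beyond the ISCO.

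Finally, the kernels $(\varrho-\ell)^{-1}$ and $(\varrho-\ell)^{-2}$ are extended totally positive. The number of zeros of a transform, counted with multiplicity, is thus at most the number of sign changes of its density [10]. Consequently $\mathcal W_+-1$ and $d\mathcal W_+/d\varrho$ have at most two zeros each. At large radius $\mathcal W_+=r^2\mathcal V_+<1$, so the set where $\mathcal W_+>1$ is at most one interval. This completes the proof of (iv).

## References

[1] M. A. Abramowicz and W. Kluźniak, Astron. Astrophys. **374**, L19 (2001); M. A. Abramowicz, V. Karas, W. Kluźniak, W. H. Lee and P. Rebusco, Publ. Astron. Soc. Japan **55**, 467 (2003).

[2] H. G. Ellis, J. Math. Phys. **14**, 104 (1973); K. A. Bronnikov, Acta Phys. Polon. B **4**, 251 (1973).

[3] P. E. Kashargin and S. V. Sushkov, Grav. Cosmol. **14**, 80 (2008); Phys. Rev. D **78**, 064071 (2008).

[4] B. Kleihaus and J. Kunz, Phys. Rev. D **90**, 121503 (2014); X. Y. Chew, B. Kleihaus and J. Kunz, arXiv:1608.05253.

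[5] M. S. Volkov, arXiv:2109.14496; arXiv:2605.27600.

[6] E. Deligianni, B. Kleihaus, J. Kunz, P. Nedkova and S. Yazadjiev, arXiv:2107.01421.

[7] E. Deligianni et al., arXiv:2103.13504.

[8] T. Tangphati, P. Channuie, A. Banerjee and R. Abu Hammour, arXiv:2612.37279.

[9] J. Lenells and L. Pei, arXiv:1810.02162.

[10] W. F. Donoghue, *Monotone Matrix Functions and Analytic Continuation* (Springer, 1974); S. Karlin, *Total Positivity* (Stanford University Press, 1968).

[11] M. Kwaśnicki and J. Wszoła, arXiv:2209.08641.

[12] V. A. Belinskii and V. E. Zakharov, Sov. Phys. JETP **50**, 1 (1979).

[13] R. S. S. Vieira, W. Kluźniak and M. Abramowicz, arXiv:1701.08873; J. F. M. Delgado, arXiv:2207.08847.

[14] D. S. Mitrinović, *Analytic Inequalities* (Springer, 1970).
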